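\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bT}{\mathbb T}
\newcommand{\bW}{\mathbb W}
\newcommand{\be}{\mathbf e}
\newcommand{\uT}{\underline T}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\sbm}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

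\begin{document}
\title[Reduced Invariants]{Reduced Unitary Invariants for Commuting Hilbert-space Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A13. Secondary: 47A20, 47A45, 47A56}
\keywords{Commuting contractions, characteristic triple, fundamental operators, functional model, linear pencil}

\begin{abstract}
Ball and Sau classified commuting contractions $(T_1,\dots,T_d)$ with completely nonunitary product $T$ by a characteristic triple $(\bG,\bW,\Theta_T)$. We determine which triples occur and when their last two entries can be discarded. Occurrence amounts to the intertwining of two families of contractive linear pencils by $\Theta$, together with an algebraic condition on the first two Taylor coefficients of $\Theta$. The unitary tuple $\bW$ is redundant for all factorizations of $T$ exactly when $T$ has no coisometric direct summand. We give a necessary and sufficient condition for the fundamental operators $\bG$ alone to determine a tuple among those with pure product; it holds whenever two of the $T_j$ are strict contractions. For $\bG$ acting on $\bC^n$ there is a dichotomy: either two Taylor coefficients of $\Theta_T$, together with the fundamental operators of the tuple and its adjoint, always suffice, or no finite number does. In the first case the tuples with pure product act on spaces of dimension at most $\lfloor (n+1)^2/4\rfloor$, and this bound is sharp.
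\end{abstract}
\maketitle

\section{Introduction}

The Sz.-Nagy--Foias classification \cite{NF} of completely nonunitary (c.n.u.) contractions has two halves. The characteristic function is a complete unitary invariant, and the functions which occur are exactly the purely contractive ones. Commuting tuples are harder to treat, since commuting isometric lifts exist for pairs \cite{Ando} but are not unique, and need not exist for triples \cite{Parrott}. A way around this came from the \emph{fundamental operators}, introduced for the symmetrized bidisk in \cite{BPS} and for the tetrablock in \cite{Bh}. In the pure case these operators and a characteristic function form a complete invariant \cite{BP,Sau}; see \cite{DSS} for the related model of a commuting pair.

Ball and Sau \cite[Theorem 7.3]{BS} obtained the first half of the classification for all commuting contractions $\uT=(T_1,\dots,T_d)$ with c.n.u.\ product $T$. Their invariant is the \emph{characteristic triple} $(\bG,\bW,\Theta_T)$. Here $\bG$ is the family of fundamental operators of $\uT^*$, and $\bW$ is a tuple of commuting unitaries which is absent when $T$ is pure. Parallel theories exist for pairs \cite{BSpairs}, for the tetrablock \cite{BStetra} and for the symmetrized polydisk \cite{BisaiPal,MPP}. In an approach of Bisai and Pal, described in the introduction of \cite{BStetra}, the place of $\bW$ is taken by the fundamental operators $\bF$ of $\uT$ itself.

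Less is known about the second half. Bhattacharyya, Lata and Sau \cite[Theorem 4]{BLS} showed that $\Theta_T$ intertwines linear pencils built from $\bF$ and $\bG$. They proved a converse for pure tetrablock contractions with commuting pencils, and Bisai \cite{Bisai} treated c.n.u.\ versions. Such intertwinings also underlie Liv\v sic's theory of commuting nonselfadjoint operators; see \cite{Vin}. For general commuting contractions the pencils do not commute. The available description of the triples then requires one to build the model space and test invariance and commutativity there. Finding a workable description is left open, even for $d=2$, in \cite[Remark 7.8]{BS}; see also the introduction of \cite{BSpairs}.

We supply such a description and then find out how much of the triple is needed. The following results hold for every $d\ge2$.
\begin{enumerate}
\item The triples which occur are characterized by contractivity of the pencils, the intertwining relations, and an algebraic condition involving $\Theta$ only through $\Theta(0)$ and $\Theta'(0)$ (Theorem \ref{T:range}). The value $\Theta(0)$ alone would not do.
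\item The pair $(\bG,\Theta_T)$ classifies the factorizations of $T$ if and only if $T$ has no coisometric direct summand (Theorem \ref{T:W}). Thus $\bW$ can be dropped far beyond the pure case.
\item Theorem \ref{T:G} characterizes the tuples which are determined, among tuples with pure product, by $\bG$ alone. When $\|T_1\|<1$, the condition is that $T_2\cdots T_d$ be completely non-coisometric (Corollary \ref{C:strict}). For finite defect it becomes an eigenvector test (Corollary \ref{C:finite}).
\item For finite defect, an eigenvalue condition on the pencils decides whether $(\bF,\bG,\Theta(0),\Theta'(0))$ is a complete invariant or no finite number of Taylor coefficients is enough. The first alternative comes with a sharp bound on the dimension (Theorem \ref{T:dich}).
\end{enumerate}
The description in (1) is a criterion; we do not claim a parametrization by free parameters.

Section \ref{S:prelim} fixes notation and recalls the model theory. Section \ref{S:pencils} shows that the relations among the pencils are generated by relations of degree one. Sections \ref{S:range}--\ref{S:finite} prove (1)--(4) in turn, with examples which delimit the hypotheses.

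\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
Hilbert spaces are complex and separable. A \emph{tuple} is a commuting $d$-tuple $\uT$ of contractions on a space $\cH$, where $d\ge2$, and $T=T_1\cdots T_d$. We call $T$, and also $\uT$, \emph{pure} if $T^{*k}\to0$ strongly. As usual $D_T=(I-T^*T)^{1/2}$ and $\cD_T=\overline{\Ran}\,D_T$. For $A\subset\{1,\dots,d\}$ we put $T_A=\prod_{j\in A}T_j$, $D_A=D_{T_A}$ and $\cD_A=\cD_{T_A}$. The complement of $\{j\}$ is written $(j)$, and the union of disjoint sets $A,B$ is written $AB$.

The space of $\cE$-valued polynomials is $\cE[z]$. For a subspace $\cN\subset\cE[z]$, we let $\cN[z]$ be the linear span of the spaces $z^k\cN$, $k\ge0$, and $\cN(\zeta)=\{f(\zeta):f\in\cN\}$. An operator polynomial $\rho$ \emph{has columns in} $\cN$ if $\rho(\cdot)x\in\cN$ for every vector $x$. Finally $\widetilde\Theta(z)=\Theta(\bar z)^*$.

\subsection{The Sz.-Nagy--Foias model}
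The characteristic function
\[
\Theta_T(z)=[-T+zD_{T^*}(I-zT^*)^{-1}D_T]|_{\cD_T}
\]
satisfies $\Theta_{T^*}=\widetilde\Theta_T$ and
\begin{equation}\label{theta}
\begin{aligned}
\Theta_T(z)D_T&=D_{T^*}(I-zT^*)^{-1}(z-T),\\
D_{T^*}\Theta_T(z)&=(z-T)(I-zT^*)^{-1}D_T|_{\cD_T}.
\end{aligned}
\end{equation}
Let $\Theta(z)=\sum\Theta_kz^k\colon\cD\to\cD_*$ be a contractive analytic function on $\bD$. It is \emph{purely contractive} if $\|\Theta_0x\|<\|x\|$ for $x\neq0$. Put $\Delta=(I-\Theta^*\Theta)^{1/2}$ on $\bT$, and
\[
\cK_\Theta=H^2(\cD_*)\oplus\overline{\Delta L^2(\cD)},\qquad V=M_z\oplus M_\zeta,\qquad Jg=\Theta g\oplus\Delta g\quad(g\in H^2(\cD)).
\]
Then $J$ is an isometry. Let $P$ be the projection onto $\cH_\Theta=\cK_\Theta\ominus JH^2(\cD)$.

We use the following facts from \cite[Chapter VI, \S\S2--3]{NF}. Up to constant unitary factors, the purely contractive functions are the characteristic functions of c.n.u.\ contractions. If $T$ is c.n.u.\ and $\Theta=\Theta_T$, then $\cH$ can be identified unitarily with $\cH_\Theta$ so that $V$ is the minimal isometric lift of $T$ and
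\begin{equation}\label{model}
T=PV|_{\cH},\qquad (V-T)h=JD_Th,\qquad D_{T^*}x=P(x\oplus0)
\end{equation}
for $h\in\cH$ and $x\in\cD_{T^*}$.

For any contraction $T$, define $R\colon\cD_{T^*}[z]\to\cH$ by $R(\sum f_kz^k)=\sum T^kD_{T^*}f_k$. In the model $Rf=P(f\oplus0)$, so
\begin{equation}\label{R}
\|Rf\|^2=\|f\|^2-\|M_\Theta^*f\|^2 .
\end{equation}
Hence the polynomials of degree at most one in $\ker R$ form the space
\[
\cN(\Theta)=\Big\{f_0+zf_1:\ \sbm{f_0\\ f_1}\in\ker\Big(I-\sbm{\Theta_0&0\\ \Theta_1&\Theta_0}\sbm{\Theta_0&0\\ \Theta_1&\Theta_0}^*\Big)\Big\},
\]
which depends only on $\Theta_0$ and $\Theta_1$.

\begin{lemma}\label{L:zero}
If $T$ is c.n.u., $ZT=TZ$, $D_TZ=0$ and $ZD_{T^*}=0$, then $Z=0$.
\end{lemma}
\begin{proof}
We have $Z=T^*TZ$ and $Z=ZTT^*=TZT^*$. Thus $T^*Z=T^*TZT^*=ZT^*$ and $TT^*Z=Z$. So $\overline{\Ran}\,Z$ reduces $T$ to a unitary operator.
\end{proof}

\subsection{Fundamental operators and characteristic triples}
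By \cite[Theorem 3.2]{BS}, a tuple has unique \emph{fundamental operators} $\bF=\{F_{j1},F_{j2}\}_{j=1}^d$ on $\cD_T$ with
\[
T_j-T_{(j)}^*T=D_TF_{j1}D_T,\qquad T_{(j)}-T_j^*T=D_TF_{j2}D_T .
\]
They are also the unique solution of
\begin{equation}\label{F2}
D_TT_j=F_{j1}D_T+F_{j2}^*D_TT,\qquad D_TT_{(j)}=F_{j2}D_T+F_{j1}^*D_TT .
\end{equation}
The fundamental operators of $\uT^*$ are denoted by $\bG=\{G_{j1},G_{j2}\}$.

To arbitrary families $\bF$ and $\bG$ of bounded operators we attach the pencils
\begin{align*}
\Phi_j(z)&=G_{j1}^*+zG_{j2},&\Phi_j'(z)&=G_{j2}^*+zG_{j1},\\
\Psi_j(z)&=F_{j1}+zF_{j2}^*,&\Psi_j'(z)&=F_{j2}+zF_{j1}^*.
\end{align*}
On $\bT$ one has $\Phi_j'=\zeta\Phi_j^*$ and $\Psi_j'=\zeta\Psi_j^*$. The \emph{relation polynomials} of $\bG$ are
\[
\Phi_i\Phi_j-\Phi_j\Phi_i,\qquad \prod_{i\neq j}\Phi_i-\Phi_j',\qquad \Phi_1\cdots\Phi_d-zI ,
\]
with products in increasing order of the indices. Those of $\bF$ are obtained by putting $\bF$ in place of $\bG$, that is, by using $\widetilde\Psi_j$ and $\widetilde\Psi_j'$. For a tuple, the adjoint of \eqref{F2} for $\uT^*$ gives
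\begin{equation}\label{RPhi}
R\Phi_j=T_jR,\qquad R\Phi_j'=T_{(j)}R,\qquad Rz=TR .
\end{equation}

Suppose $T$ is c.n.u. By \cite[Theorem 6.3, Corollary 6.5, Remark 6.7]{BS}, there are unique operators $S_j$ on $\cK_\Theta$ such that $S_j$ and $S_j^*V$ commute with $V$ and are lifts of $T_j$ and $T_{(j)}$. They have the form $S_j=M_{\Phi_j}\oplus W_j$. This defines $\bW=(W_1,\dots,W_d)$ and the characteristic triple $(\bG,\bW,\Theta_T)$.

Two lists of such data \emph{coincide} if a single pair of unitaries between the spaces $\cD$ and between the spaces $\cD_*$ carries one list to the other. Unitarily equivalent tuples have coinciding data.

\section{The pencils of a commuting tuple}\label{S:pencils}

For disjoint sets $A,B$ we have
\begin{equation}\label{add}
D_A^2+T_A^*D_B^2T_A=D_{AB}^2\le D_T^2 .
\end{equation}
So there are contractions $\gamma_{A,B}\colon\cD_T\to\cD_A$ with $\gamma_{A,B}D_T=D_AT_B$. Set
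\[
F_A=\gamma_{A^c,\emptyset}^*\gamma_{A^c,A},\qquad \Psi_A(z)=F_A+zF_{A^c}^* .
\]
Then $D_TF_AD_T=D_{A^c}^2T_A=T_A-T_{A^c}^*T$. In particular $\Psi_{\{j\}}=\Psi_j$, $\Psi_{(j)}=\Psi_j'$ and $\Psi_{\{1,\dots,d\}}=zI$. The isometries in the next proof are three-block versions of those used in \cite{Ando} and \cite[Section 4]{BS}.

\begin{lemma}\label{L:factor}
Each $\Psi_A$ is contractive on $\overline\bD$. For disjoint $A,B$ there are linear pencils $N$ and $L(z)=L_0+zL_1$ such that $\Psi_{AB}-\Psi_B\Psi_A=NL$ and
\[
L_0D_T+L_1D_TT=0,\qquad L^*L=I-\Psi_A^*\Psi_A\ \text{ on }\bT .
\]
\end{lemma}
\begin{proof}
Let $C=(AB)^c$. By \eqref{add}, the operators
\[
\Lambda_0=\begin{bmatrix}\gamma_{A,\emptyset}\\ \gamma_{B,A}\\ \gamma_{C,AB}\end{bmatrix},\qquad
\Lambda_1=\begin{bmatrix}\gamma_{A,BC}\\ \gamma_{B,\emptyset}\\ \gamma_{C,B}\end{bmatrix},\qquad
\Lambda_2=\begin{bmatrix}\gamma_{A,C}\\ \gamma_{B,CA}\\ \gamma_{C,\emptyset}\end{bmatrix}
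\]
are isometries of $\cD_T$ into $\cD_A\oplus\cD_B\oplus\cD_C$. Put $E_A=\operatorname{diag}(z,1,1)$ and $E_B=\operatorname{diag}(1,z,1)$. Using \eqref{add} again,
\begin{align*}
D_T\Lambda_1^*E_A\Lambda_0D_T&=D_{BC}^2T_A+zT_{BC}^*D_A^2,\\
D_T\Lambda_2^*E_B\Lambda_1D_T&=D_{CA}^2T_B+zT_{CA}^*D_B^2,\\
D_T\Lambda_2^*E_BE_A\Lambda_0D_T&=D_C^2T_{AB}+zT_C^*D_{AB}^2 .
\end{align*}
Thus $\Psi_A=\Lambda_1^*E_A\Lambda_0$, $\Psi_B=\Lambda_2^*E_B\Lambda_1$ and $\Psi_{AB}=\Lambda_2^*E_BE_A\Lambda_0$. In particular $\Psi_A$ is contractive.

Take $N=\Lambda_2^*E_B$ and $L=(I-\Lambda_1\Lambda_1^*)E_A\Lambda_0$. The factorization and the formula for $L^*L$ are immediate. Finally,
\[
L_0D_T+L_1D_TT=(I-\Lambda_1\Lambda_1^*)\begin{bmatrix}D_AT\\ D_BT_A\\ D_CT_{AB}\end{bmatrix}=(I-\Lambda_1\Lambda_1^*)\Lambda_1D_TT_A=0 .\qedhere
\]
\end{proof}

Part (1) below is \cite[Theorem 4]{BLS}; we include a short proof.

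\begin{proposition}\label{P:nec}
Let $\uT$ be a tuple with c.n.u.\ product, and let $\Theta=\Theta_T$.
\begin{enumerate}
\item $\Phi_j\Theta=\Theta\Psi_j$ and $\Phi_j'\Theta=\Theta\Psi_j'$.
\item The relation polynomials of $\bG$, and also $z-\Phi_j\Phi_j'$ and $z-\Phi_j'\Phi_j$, have columns in $\cN(\Theta)[z]$.
\item If $\zeta\in\bT$ and all $\Phi_j(\zeta)$ are unitary, then the relation polynomials of $\bG$ vanish at $\zeta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) With $X=T_j$ and $Y=T_{(j)}$, the definitions give
\[
D_{T^*}\Phi_jD_{T^*}=X(I-zT^*)+(z-T)Y^*,\qquad D_T\Psi_jD_T=(I-zT^*)X+Y^*(z-T).
\]
By \eqref{theta}, both $D_{T^*}\Phi_j\Theta D_T$ and $D_{T^*}\Theta\Psi_jD_T$ equal
\[
X(z-T)+(z-T)Y^*(I-zT^*)^{-1}(z-T).
\]
Interchanging $X$ and $Y$ gives the second identity.

(2) Let $\Phi_A$ be obtained by applying the tilde operation to the pencil $\Psi_A$ of $\uT^*$. Then $\Phi_{\{j\}}=\Phi_j$, $\Phi_{(j)}=\Phi_j'$ and $\Phi_{\{1,\dots,d\}}=zI$. Lemma \ref{L:factor} for $\uT^*$ gives
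\begin{equation}\label{factor}
\Phi_{AB}-\Phi_A\Phi_B=\widetilde L\widetilde N,\qquad \widetilde L\widetilde L^*=I-\Phi_A\Phi_A^*\ \text{ on }\bT ,
\end{equation}
where $D_{T^*}L_0^*+TD_{T^*}L_1^*=0$. So $\widetilde L$ has columns in $\cN(\Theta)$, and $\Phi_{AB}-\Phi_A\Phi_B$ has columns in $\cN(\Theta)[z]$. This covers $z-\Phi_j\Phi_j'$ and $z-\Phi_j'\Phi_j$.

For distinct $i_1,\dots,i_m$ put $A_k=\{i_1,\dots,i_k\}$. Then
\[
\Phi_{A_m}-\Phi_{i_1}\cdots\Phi_{i_m}=\sum_{k=2}^m(\Phi_{A_k}-\Phi_{A_{k-1}}\Phi_{i_k})\Phi_{i_{k+1}}\cdots\Phi_{i_m}
\]
has columns in $\cN(\Theta)[z]$. Every relation polynomial is a linear combination of such expressions.

(3) By \eqref{factor}, $\Phi_{\{j\}B}(\zeta)=\Phi_j(\zeta)\Phi_B(\zeta)$ for $j\notin B$. So each $\Phi_A(\zeta)$ is the product of the $\Phi_j(\zeta)$, $j\in A$, in any order.
\end{proof}

\section{Which characteristic triples occur}\label{S:range}

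\begin{thm}\label{T:range}
Let $\Theta\colon\bD\to\mathcal B(\cD,\cD_*)$ be purely contractive, and let $\bF$ and $\bG$ be families of operators on $\cD$ and $\cD_*$. Then $(\bF,\bG,\Theta)$ coincides with the data of a tuple with c.n.u.\ product if and only if the following hold.
\begin{enumerate}
\item[(A1)] All $\Phi_j$ and $\Psi_j$ are contractive on $\bT$.
\item[(A2)] $\Phi_j\Theta=\Theta\Psi_j$ and $\Phi_j'\Theta=\Theta\Psi_j'$ for all $j$.
\item[(A3)] The relation polynomials of $\bG$ have columns in $\cN(\Theta)[z]$, and those of $\bF$ have columns in $\cN(\widetilde\Theta)[z]$.
\end{enumerate}
The tuple is unique up to unitary equivalence, and $W_j=M_{\Psi_j}|_{\overline{\Delta L^2(\cD)}}$.

Consequently, $(\bG,\bW,\Theta)$ coincides with a characteristic triple if and only if each $\Theta^*\Phi_j\Theta+\Delta W_j\Delta$ is multiplication by a linear pencil $\Psi_j$ and \textup{(A1)--(A3)} hold.
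\end{thm}

\begin{proof}[Proof of necessity]
Apply Lemma \ref{L:factor} and Proposition \ref{P:nec} to $\uT$ and to $\uT^*$.
\end{proof}

\begin{proof}[Proof of sufficiency]
We may assume that $\Theta=\Theta_T$, with $T$ c.n.u.\ and in the form \eqref{model}. On $\bT$, (A2) says that $\Phi_j\Theta=\Theta\Psi_j$ and $\Theta^*\Phi_j=\Psi_j\Theta^*$. Hence $\Psi_j$ and $\Psi_j'$ commute with $\Delta$. We can therefore define contractions on $\cK_\Theta$ by
\[
S_j=M_{\Phi_j}\oplus M_{\Psi_j},\qquad S_j'=M_{\Phi_j'}\oplus M_{\Psi_j'} .
\]
They commute with $V$ and satisfy
\[
S_j=S_j'^*V,\qquad S_j'=S_j^*V,\qquad S_jJ=JM_{\Psi_j},\qquad S_j'J=JM_{\Psi_j'} .
\]
So $JH^2(\cD)$ is invariant under them. Their compressions $T_j,T_j'$ to $\cH$ are contractions commuting with $T$, and $PS_j=T_jP$, $PS_j'=T_j'P$. Since $Rf=P(f\oplus0)$,
\begin{equation}\label{s1}
T_jR=R\Phi_j,\qquad T_j'R=R\Phi_j' .
\end{equation}

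Let $J_0$ be the restriction of $J$ to the constants. By \eqref{model}, $J_0^*V=D_TP$. Also $S_j'J_0=J_0F_{j2}+VJ_0F_{j1}^*$. For $h\in\cH$ we obtain
\[
D_TT_jh=J_0^*VS_jh=J_0^*S_j'^*V^2h=F_{j2}^*D_TTh+F_{j1}D_Th .
\]
The same computation applies to $T_j'$. Let $R_*$ be the map $R$ for $T^*$. Taking adjoints gives
\begin{equation}\label{s2}
T_j^*R_*=R_*\widetilde\Psi_j,\qquad T_j'^*R_*=R_*\widetilde\Psi_j' .
\end{equation}

By (A3), $R$ annihilates the columns of the relation polynomials of $\bG$, and $R_*$ annihilates those of $\bF$. Let $Z=T_iT_j-T_jT_i$. Then \eqref{s1} gives $ZD_{T^*}=0$, and \eqref{s2} gives $Z^*D_T=0$. By Lemma \ref{L:zero}, $Z=0$. Now that the $T_j$ commute, the same argument applies to $Z=\prod_{i\ne j}T_i-T_j'$ and to $Z=T_1\cdots T_d-T$.

Thus $\uT$ is a tuple with product $T$, and $T_j'=T_{(j)}$. On constants, \eqref{s2} and \eqref{s1} are the adjoints of the equations \eqref{F2} for $\uT$ and $\uT^*$. So $\bF$ and $\bG$ are the fundamental operators.
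\end{proof}

\begin{proof}[Proof of the remaining assertions]
Two tuples $\uT$, $\widehat{\uT}$ with coinciding data can be placed in the same model \eqref{model}. By \eqref{F2} and \eqref{RPhi}, $Z=T_j-\widehat T_j$ satisfies the hypotheses of Lemma \ref{L:zero}. So the tuples are equal.

The operators $S_j$ constructed above have the properties which define $\bW$, and this gives the formula for $W_j$. Under (A2) we have $\Psi_j-\Theta^*\Phi_j\Theta=\Delta\Psi_j\Delta$. So that formula is equivalent to $\Psi_j=\Theta^*\Phi_j\Theta+\Delta W_j\Delta$, which proves the last assertion.
\end{proof}

The theorem produces examples directly. If $(\bF,\bG,\Theta)$ occurs, then so does $(\bF,\bG,\widehat\Theta)$ for every contractive analytic solution $\widehat\Theta$ of the linear equations (A2) with the same two initial coefficients. Also, (A3) is automatic when all relation polynomials vanish. This happens for the Berger--Coburn--Lebow models \cite{BCL}, that is, for commuting linear pencils which are unitary on $\bT$ and have product $zI$. Hence every purely contractive function intertwining two such models yields a tuple.

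\begin{remark}
The coefficient $\Theta_1$ cannot be left out of (A3). The zero tuple on $\bC$ has data $(0,0,z)$. The data $(0,0,z^2)$ satisfy (A1) and (A2) and have the same $\Theta_0$, but they violate (A3) because $\cN(z^2)=\{0\}$.

Conditions on the primed pencils are also needed. The triple with $\Theta=z$, $G_{j1}=0$ and $G_{j2}=\frac12$ meets the requirements of \cite[Definition 7.4]{BS}. Its model is the zero tuple, for which $G_{j2}=0$. That definition must therefore be supplemented for \cite[Theorem 7.5]{BS}, which is stated there without proof, to hold.
\end{remark}

\section{Eliminating the unitary tuple}\label{S:W}

\begin{thm}\label{T:W}
For a contraction $T$ the following are equivalent.
\begin{enumerate}
\item $T$ has no nonzero reducing subspace on which it is a coisometry.
\item Any two tuples whose products are unitarily equivalent to $T$, and whose pairs $(\bG,\Theta)$ coincide, are unitarily equivalent.
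\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Then $T$ is c.n.u. Write $\Theta=\Theta_T$, and suppose that $x\in\cD_T$ satisfies $\Theta(z)x=0$ for all $z$. Then $Tx=0$, so $D_Tx=x$, and $D_{T^*}T^{*k}x=0$ for all $k\ge0$. Hence $TT^{*(k+1)}x=T^{*k}x$, and the closed span of the vectors $T^{*k}x$ reduces $T$ to a coisometry. So $x=0$. It follows that the ranges of the operators $\Theta(w)^*$, $w\in\bD$, have dense span in $\cD_T$.

Now take two tuples as in (2), and identify their pairs $(\bG,\Theta)$. Fix $j$, and let $E_0+zE_1$ be the difference of their pencils $\Psi_j$. The difference of their pencils $\Psi_j'$ is $E_1^*+zE_0^*$. By (A2),
\[
\Theta(z)(E_0+zE_1)=0,\qquad (E_1+\bar wE_0)\Theta(w)^*=0\qquad(z,w\in\bD).
\]
Put $a_k=\Theta(z)E_k\Theta(w)^*$. Then $a_0+za_1=0$ and $a_1+\bar wa_0=0$. Since $z\bar w\ne1$, we get $a_0=a_1=0$. By the density just proved, $E_0=E_1=0$. So the tuples have the same $\bF$, and Theorem \ref{T:range} gives (2).

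Conversely, let $T=T_0\oplus C$, where $C$ is a coisometry on a nonzero space. The tuples
\[
(T,I,I,\dots,I)\quad\text{and}\quad(T_0\oplus(-C),\,I\oplus(-I),\,I,\dots,I)
\]
have product $T$. They have the same $\bG$, because $\cD_{T^*}=\cD_{T_0^*}$. Their second entries are not unitarily equivalent.
\end{proof}

Condition (1) allows $T^*$ to be isometric on a nonzero invariant subspace, as happens when $T^*$ is the weighted shift with weights $\frac12,1,1,\dots$. On the other hand, it is not enough to exclude coisometric direct summands of the \emph{tuple}.

\begin{example}
Let $d=2$, $B(z)=\sbm{0&z\\1&0}$ and $\Theta=\frac12[\,B\ \ I\,]\colon\bC^4\to\bC^2$. The common kernel of the $\Theta(z)$ is spanned by $v=(1,0,0,-1)$. For $\omega\in\bT$, let $u$ be the unitary equal to $\omega$ on $\bC v$ and to $I$ on $v^\perp$. Put
\[
\Phi_1=\Phi_2=B,\qquad\Psi_1=u(B\oplus B),\qquad\Psi_2=(B\oplus B)u^* .
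\]
Since $B^2=zI$ and $\Theta u=\Theta$, conditions (A1)--(A3) hold. The resulting pairs all have the same $(\bG,\Theta)$. They are mutually inequivalent, because $\det\Psi_1=\omega z^2$. A coisometric direct summand of such a pair would force $\bC v$ to be invariant under $\Psi_1(0)$. But $\Psi_1(0)v=(0,1,0,0)$.
\end{example}

\section{Eliminating the characteristic function}\label{S:G}

Adding a tuple of coisometries as a direct summand does not change $\bG$. Example \ref{E:shift} shows that excluding coisometric parts does not remove the ambiguity either. We therefore compare with pure tuples.

\begin{definition}
A tuple $\uT$ is \emph{determined by $\bG$} if every pure tuple whose family $\bG$ is unitarily equivalent to that of $\uT$ is unitarily equivalent to $\uT$.
\end{definition}

The obstruction is described by functions on the lattice $\mathbb Z_+^d$. Let $\be_j$ be the standard generators, and put $\be_A=\sum_{j\in A}\be_j$ and $\mathbf1=(1,\dots,1)$.

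\begin{definition}
A \emph{backward orbit} of $\uT$ is a function $y\colon\mathbb Z_+^d\to\cD_T$ such that
\begin{equation}\label{orbit}
\gamma_{(j),\emptyset}\,y(m)=\gamma_{(j),\{j\}}\,y(m+\be_j)\qquad\text{for all $m$ and $j$.}
\end{equation}
Its \emph{energy} is $\|y\|^2=\sum_{k\ge0}\|y(k\mathbf1)\|^2$.
\end{definition}

When $y(m)=D_Th(m)$, equation \eqref{orbit} says that $h(m)=T_jh(m+\be_j)$ modulo $\ker D_{(j)}$.

\begin{thm}\label{T:G}
A tuple $\uT$ is determined by $\bG$ if and only if it is pure and satisfies the following two conditions.
\begin{enumerate}
\item[(D1)] Every backward orbit of finite energy is zero.
\item[(D2)] Every nonzero closed joint invariant subspace contains a nonzero vector of $\Ran D_{T^*}$.
\end{enumerate}
\end{thm}

We need two preliminary results. A tuple $\widehat{\uT}$ on $\widehat\cH\supset\cH$ is a \emph{tight lift} of $\uT$ if $\widehat T_j^*|_\cH=T_j^*$ for all $j$ and $D_{\widehat T^*}\cH$ is dense in $\cD_{\widehat T^*}$. The density is equivalent to $(\widehat\cH\ominus\cH)\cap\Ran D_{\widehat T^*}=\{0\}$. So (D2) says that $\uT$ is not a proper tight lift of another tuple. For a tight lift, the map $D_{T^*}h\mapsto D_{\widehat T^*}h$ extends to a unitary. By \eqref{F2}, this unitary identifies the two families $\bG$.

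Let $\bG$, acting on $\cD_*$, come from some tuple. Let $\cM$ be the smallest subspace of $\cD_*[z]$ which contains the columns of the relation polynomials and is invariant under $z$, $\Phi_j$ and $\Phi_j'$. Put $\cH(\bG)=H^2(\cD_*)\ominus\overline\cM$, and let $T_j^\bG$ be the compression of $M_{\Phi_j}$ to $\cH(\bG)$.

\begin{lemma}\label{L:univ}
$\uT^\bG$ is a pure tuple with family $\bG$, and its characteristic function satisfies $M_\Theta M_\Theta^*=P_{\overline\cM}$. For every pure tuple $\uT$ with family $\bG$, the map $\cO h=\sum z^kD_{T^*}T^{*k}h$ identifies $\uT^\bG$ with a tight lift of $\uT$.
\end{lemma}
\begin{proof}
The relation polynomials map $H^2(\cD_*)$ into the invariant subspace $\overline\cM$. So $\uT^\bG$ is a pure tuple, and $T^\bG$ and $T_{(j)}^\bG$ are the compressions of $M_z$ and $M_{\Phi_j'}$. In particular $\|D_{(T^\bG)^*}f\|=\|f(0)\|$.

Let $\uT$ be any tuple with family $\bG$. Then $\cO$ is a contraction whose adjoint extends $R$. By \eqref{RPhi}, $R\cM=0$ and $\cO T_j^*=M_{\Phi_j}^*\cO$. Hence $\cO\cH\subset\cH(\bG)$, and the values at $0$ of functions in $\cO\cH$ are dense in $\cD_*$. We may thus identify $D_{(T^\bG)^*}f$ with $f(0)$. The identity
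\[
(M_{\Phi_j}^*f)(0)=G_{j1}f(0)+G_{j2}^*(M_z^*f)(0)
\]
and its primed analogue are then the equations \eqref{F2} for $(\uT^\bG)^*$. So $\uT^\bG$ has family $\bG$.

If $T$ is pure, then $\cO$ is isometric, and we have a tight lift. For $\uT^\bG$ itself, $\cO$ is the inclusion map, so \eqref{R} gives $M_\Theta M_\Theta^*=P_{\overline\cM}$.
\end{proof}

\begin{proposition}\label{P:orbit}
A pure tuple has a proper pure tight lift if and only if it has a nonzero backward orbit of finite energy.
\end{proposition}
\begin{proof}
By \eqref{add}, $\Lambda_A=\sbm{\gamma_{A,A^c}\\ \gamma_{A^c,\emptyset}}$ is an isometry for every $A$.

\emph{From orbits to a lift.} Let $y$ be a backward orbit, let $A,B$ be disjoint, and let $j\notin AB$. By \eqref{add}, $D_AT_B=XD_{(j)}$ for some contraction $X$. Then $\gamma_{A,B}=X\gamma_{(j),\emptyset}$ and $\gamma_{A,B\{j\}}=X\gamma_{(j),\{j\}}$. Applying $X$ to \eqref{orbit} and iterating, we get, for pairwise disjoint $A,B,C$,
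\begin{equation}\label{orbit2}
\gamma_{A,B}\,y(m)=\gamma_{A,BC}\,y(m+\be_C).
\end{equation}
Put $(Z_Ay)(m)=y(m+\be_A)$, $Z=Z_{\{1,\dots,d\}}$ and $\Gamma_Ay=\gamma_{A,A^c}y(0)$. Since $\Lambda_A$ and $\Lambda_{A^c}$ are isometries, \eqref{orbit2} gives
\[
\|y(0)\|^2=\|\Gamma_Ay\|^2+\|\Gamma_{A^c}Z_Ay\|^2,\qquad
\|y(\be_A)\|^2=\|\Gamma_{A^c}Z_Ay\|^2+\|\Gamma_AZy\|^2 .
\]
Replace $y$ by $Z^ky$ and sum over $k$. This yields
\begin{equation}\label{energy}
\|y\|^2=\|\Gamma_Ay\|^2+\|Z_Ay\|^2 .
\end{equation}
In particular $\|y(m)\|\le\|y\|$ for all $m$. So the backward orbits of finite energy form a Hilbert space $\cE$. Define operators on $\cH\oplus\cE$ by
\begin{equation}\label{lift}
\widehat T_A^*=\begin{bmatrix}T_A^*&D_A\Gamma_A\\0&Z_A\end{bmatrix}.
\end{equation}
They are contractions, by \eqref{energy} and because $[\,T_A^*\ \ D_A\,]$ is a coisometry.

For disjoint $A,B$ and $C=(AB)^c$, equations \eqref{orbit2} and \eqref{add} give
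\begin{align*}
(T_A^*D_B\Gamma_B+D_A\Gamma_AZ_B)y&=(T_A^*D_B\gamma_{B,AC}+D_A\gamma_{A,C})y(0)\\
&=D_{AB}\gamma_{AB,C}\,y(0)=D_{AB}\Gamma_{AB}y .
\end{align*}
Thus $\widehat T_A^*\widehat T_B^*=\widehat T_{AB}^*$. So the $\widehat T_j$ form a tuple, with $\widehat T^*(h,y)=(T^*h+D_Ty(0),Zy)$.

Identify $y$ with $(y(k\mathbf1))_k\in\ell^2(\cD_T)$. Then $\widehat T^*$ is a restriction of $U^*$, where
\[
U(h,x_0,x_1,\dots)=(Th,D_Th,x_0,x_1,\dots)
\]
is the minimal isometric lift of $T$. The spaces $U^k\cH$, $k\geq0$, have dense span. Hence $U$ is pure, and $(I-UU^*)\cH$ is dense in $\ker U^*$. Since $\|D_{\widehat T^*}\xi\|=\|(I-UU^*)\xi\|$, the lift is pure and tight. It is proper if $\cE\neq\{0\}$.

\emph{From a lift to orbits.} Let $\widehat{\uT}$ be a pure tight lift on $\cH\oplus\cE$. A matrix $\sbm{X&B\\0&Y}$ is a contraction only if $B=D_{X^*}KD_Y$ for some contraction $K\colon\cD_Y\to\cD_{X^*}$ \cite{NF67}. So $\widehat T_A^*$ has the form \eqref{lift}, where $\Gamma_A\colon\cE\to\cD_A$ satisfies
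\[
\|\Gamma_Ae\|^2\le\|e\|^2-\|Z_Ae\|^2 .
\]
Write $\Gamma$ and $Z$ when $A=\{1,\dots,d\}$. Since $[\,T^*\ \ D_T\,]$ is a contraction,
\[
\|D_{\widehat T^*}(h,e)\|^2\ge\|e\|^2-\|Ze\|^2-\|\Gamma e\|^2\ge0 .
\]
By tightness, the infimum of the left side over $h$ is zero. Hence $\|\Gamma e\|^2=\|e\|^2-\|Ze\|^2$.

The upper right entry of $\widehat T^*=\widehat T_{A^c}^*\widehat T_A^*$ gives $\Gamma e=\Lambda_A^*v$, where $v=(\Gamma_Ae,\Gamma_{A^c}Z_Ae)$. Moreover $\|v\|^2\le\|e\|^2-\|Ze\|^2=\|\Gamma e\|^2$. As $\Lambda_A$ is an isometry, this forces $v=\Lambda_A\Gamma e$. That is,
\[
\Gamma_A=\gamma_{A,A^c}\Gamma,\qquad\Gamma_{A^c}Z_A=\gamma_{A^c,\emptyset}\Gamma .
\]
Take $A=(j)$ in the first identity and $A=\{j\}$ in the second. We find that
\begin{equation}\label{ye}
y_e(m)=\Gamma Z_1^{m_1}\cdots Z_d^{m_d}e
\end{equation}
is a backward orbit. Its energy is $\|e\|^2$, since $Z^ke\to0$ by purity.
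\end{proof}

\begin{proof}[Proof of Theorem \ref{T:G}]
First, $\uT^\bG$ has no proper pure tight lift. Indeed, the map $\cO$ of such a lift would be an isometry into $\cH(\bG)$ extending the identity of $\cH(\bG)$.

Suppose that $\uT$ is determined by $\bG$. Then $\uT$, and every pure tuple with the same $\bG$, is unitarily equivalent to $\uT^\bG$. So $\uT$ is pure, and none of these tuples has a proper pure tight lift. For $\uT$ this is (D1), by Proposition \ref{P:orbit}. If (D2) failed, $\uT$ would be a proper tight lift of a pure tuple with the same $\bG$, a contradiction.

Conversely, let $\uT$ be pure and satisfy (D1) and (D2). By (D1) and Lemma \ref{L:univ}, $\uT$ is unitarily equivalent to $\uT^\bG$. So it is unitarily equivalent to a tight lift of any given pure tuple with family $\bG$. By (D2), this lift is not proper.
\end{proof}

Recall that a contraction $Y$ is \emph{completely non-coisometric} if no $g\neq0$ satisfies $\|Y^{*k}g\|=\|g\|$ for all $k$.

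\begin{corollary}\label{C:strict}
Suppose that $\|T_j\|<1$ for some $j$. Then $\uT$ is determined by $\bG$ if and only if $T_{(j)}$ is completely non-coisometric. In particular, $\bG$ is a complete unitary invariant for tuples having at least two entries of norm less than one.
\end{corollary}
\begin{proof}
Take $j=1$ and $Y=T_{(1)}$. Since $\|T\|<1$, the tuple is pure, (D2) holds, and $D_T$ is invertible.

Let $Y$ be completely non-coisometric. An orbit of finite energy has the form $y=D_Th$ with $h$ bounded. As $D_{T_1}$ is invertible, \eqref{orbit2} with $A=\{1\}$, $B=\emptyset$, $C=(1)$ gives $h(m)=Yh(m+\be_{(1)})$. Put $u(m)=h(m)-T_1h(m+\be_1)$. Then $u(m)=Yu(m+\be_{(1)})$, and $D_Yu(m)=0$ by \eqref{orbit}. Hence $Y^*u(m)=u(m+\be_{(1)})$, and these vectors have the same norm as $u(m)$. So $u=0$. It follows that $h(m)=Th(m+\mathbf1)$, and boundedness gives $h=0$. Thus (D1) holds.

Conversely, suppose that $g\ne0$ and $\|Y^{*k}g\|=\|g\|$ for all $k$. Then every monomial in $T_2^*,\dots,T_d^*$ preserves the norm of $g$. Put
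\[
h(m)=T_2^{*m_2}\cdots T_d^{*m_d}Y^*g\quad\text{if }m_1=0,\qquad h(m)=0\quad\text{if }m_1>0 .
\]
For a contraction $X$, the equality $\|X^*v\|=\|v\|$ implies $XX^*v=v$. Hence $h(m)=T_ih(m+\be_i)$ for $i\ge2$, and $D_Yh(m)=0$. So $D_Th$ is a nonzero backward orbit of finite energy.
\end{proof}

\begin{example}\label{E:shift}
Let $X$ be multiplication by $z$ on $H^2$, equipped with the norm $\|f\|^2=\sum(1+4^{-k})|f_k|^2$. This is a weighted shift with all weights less than one. So both $X$ and $X^*$ strictly decrease the norm of every nonzero vector.

The tuple $(X,\dots,X)$ is pure. Its operator $D_{T^*}$ is diagonal with entries $O(2^{-k})$, so $\Ran D_{T^*}$ consists of functions analytic in $|z|<2$. For an infinite Blaschke product $b$, the subspace $bH^2$ therefore violates (D2). Thus the norm conditions in Corollary \ref{C:strict} cannot be weakened to pointwise ones.

Next let $S$ be the unweighted shift. The isometry $f\mapsto f(z/2)\oplus f$ intertwines $X$ with $\frac12S\oplus S$, and its first component has dense range. So the tuple with all entries equal to $\frac12S^*\oplus S^*$ is a tight lift both of $(X^*,\dots,X^*)$ and of $(\frac12S^*,\dots,\frac12S^*)$. These two inequivalent tuples have the same $\bG$, and both have completely non-coisometric product. Thus purity of the competing tuple cannot be replaced by that weaker property.
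\end{example}

\section{The case of finite defect}\label{S:finite}

In this section $\bG$ comes from some tuple and acts on a space $\cD_*$ of dimension $n$, where $1\le n<\infty$.

\begin{definition}
The family $\bG$ is \emph{rigid} if, for some $\zeta\in\bT$, the matrices $\Phi_1(\zeta),\dots,\Phi_d(\zeta)$ have no common eigenvector with eigenvalues $(\lambda_1,\dots,\lambda_d)\in\bT^d$ satisfying $\lambda_1\cdots\lambda_d=\zeta$.
\end{definition}

For $\zeta\in\bT$, the space $\cM(\zeta)$ is the smallest subspace which reduces all $\Phi_j(\zeta)$ and contains the ranges of the relation polynomials at $\zeta$. On $\cM(\zeta)^\perp$ the $\Phi_j(\zeta)$ are commuting contractions with product $\zeta I$, hence unitaries. Conversely, an eigenvector as in the definition reduces the contractions $\Phi_j(\zeta)$ and is orthogonal to $\cM(\zeta)$. So the condition in the definition means that $\cM(\zeta)=\cD_*$.

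By the Smith normal form,
\[
\cM=U\cdot(q_1\bC[z]\oplus\dots\oplus q_r\bC[z]\oplus0\oplus\dots\oplus0),
\]
where the $q_i$ are nonzero polynomials and $U$ is a matrix polynomial with polynomial inverse. Thus $\bG$ is rigid exactly when $r=n$. Moreover, $M_U$ induces a similarity
\begin{equation}\label{smith}
T^\bG\sim T_0\oplus(\text{shift of multiplicity }n-r),
\end{equation}
where $T_0$ acts on a finite-dimensional space.

\begin{thm}\label{T:dich}
\textup{(1)} If $\bG$ is rigid, then $(\bF,\bG,\Theta_0,\Theta_1)$ is a complete unitary invariant for the tuples with c.n.u.\ product and family $\bG$. The coefficient $\Theta_1$ cannot in general be omitted.

\textup{(2)} If $\bG$ is rigid, then every pure tuple with family $\bG$ acts on a space of dimension at most $\lfloor(n+1)^2/4\rfloor$. This bound is attained for all $n$ and $d$.

\textup{(3)} If $\bG$ is not rigid, then for every $N$ there are uncountably many inequivalent tuples with c.n.u.\ product and the same $(\bF,\bG,\Theta_0,\dots,\Theta_{N-1})$.
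\end{thm}

The sharpness assertions are verified in Example \ref{E:rect}.

\begin{proof}[Proof of (1)]
Let $\Theta$ and $\widehat\Theta$ belong to two tuples with the same $(\bF,\bG,\Theta_0,\Theta_1)$, and put $\Omega=\Theta-\widehat\Theta$. Take $f\in\cN(\Theta)=\cN(\widehat\Theta)$. The $L^2$-function $\Theta^*f$ has norm at most $\|f\|$, while its projection $M_\Theta^*f$ onto $H^2$ has norm $\|f\|$. So $\Theta^*f=M_\Theta^*f$, which depends only on $\Theta_0$ and $\Theta_1$. Hence $\Omega^*f=0$ a.e.\ on $\bT$.

By (A2), $\Omega^*\Phi_j=\Psi_j\Omega^*$ and $\Omega^*\Phi_j'=\Psi_j'\Omega^*$ on $\bT$. Together with (A3), this shows that $\Omega^*f=0$ for all $f\in\cM$. Since $\cM(\zeta)=\cD_*$ for all but finitely many $\zeta$, we get $\Omega=0$. Now apply Theorem \ref{T:range}.
\end{proof}

\begin{proof}[Proof of (2)]
Let $\uT$ be pure with family $\bG$. Fix $\zeta\in\bT$ with $\cM(\zeta)=\cD_*$, and put $X_j=\Phi_j(\zeta)$. Define
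\[
\cV_1=\cN(\Theta_T)(\zeta),\qquad \cV_{k+1}=\cV_k+\sum_j(X_j\cV_k+X_j^*\cV_k).
\]
By \eqref{RPhi}, every vector of $\cV_k$ is the value at $\zeta$ of a polynomial in $\ker R$ of degree at most $k$. By Proposition \ref{P:nec}(2), $\cV_1$ contains the ranges of $I-X_j^*X_j$, of $I-X_jX_j^*$, and of the relation polynomials at $\zeta$.

Suppose that a subspace $\cV\supset\cV_1$ is invariant under $X_j$. Then $X_j^*$ maps $\cV^\perp$ isometrically into itself, hence onto itself, and so $\cV$ reduces $X_j$. The same holds with $X_j$ and $X_j^*$ interchanged. If $\cV$ is invariant under all $X_j$, then it contains $\cM(\zeta)$ and equals $\cD_*$. We claim that
\begin{equation}\label{growth}
\dim\cV_k\ge\min(2k,n).
\end{equation}

Suppose first that $\dim\cV_1\le1$. Some $X_i$ is not unitary, since otherwise $\cM(\zeta)=\{0\}$ by Proposition \ref{P:nec}(3). So both defect spaces of $X_i$ equal $\cV_1=\bC v$. Then $X_iv=\lambda v$ with $|\lambda|<1$, and $X_i$ is unitary on $v^\perp$. For each $j$,
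\[
(X_i-\lambda)X_jv=(X_iX_j-X_jX_i)v\in\bC v ,
\]
and hence $X_jv\in\bC v$. Thus $\cV_1=\cD_*$, which proves \eqref{growth} for $k=1$.

Next suppose that $\cV_k\ne\cD_*$ and $\dim\cV_{k+1}\le\dim\cV_k+1$. Some $X_i$ does not leave $\cV_k$ invariant. For every such $i$ we have $\cV_{k+1}=\cV_k+X_i\cV_k=\cV_k+X_i^*\cV_k$. Therefore
\[
X_i\cV_{k+1}=X_i\cV_k+X_iX_i^*\cV_k\subset\cV_{k+1}.
\]
If $X_j$ does leave $\cV_k$ invariant, then with $i$ as above,
\[
X_j\cV_{k+1}\subset\cV_k+X_jX_i\cV_k\subset\cV_k+X_iX_j\cV_k\subset\cV_{k+1}.
\]
So $\cV_{k+1}=\cD_*$. This proves \eqref{growth}.

By \eqref{growth} there are $f_1,\dots,f_n\in\ker R$, with $\deg f_i\le\lceil i/2\rceil$, whose values at $\zeta$ form a basis of $\cD_*$. They generate a submodule of $\cD_*[z]$ which lies in $\ker R$ and has codimension
\[
\deg\det[f_1\ \cdots\ f_n]\le\sum_{i=1}^n\lceil i/2\rceil=\lfloor(n+1)^2/4\rfloor .
\]
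Since $T$ is pure, $R$ has dense range, and the bound follows.
\end{proof}

\begin{proof}[Proof of (3)]
We may take $N\ge2$. Let $\mathcal U$ be the space of $f\in H^2(\cD_*)$ with $f(\zeta)\perp\cM(\zeta)$ a.e. It is defined by $r<n$ linear equations whose coefficients are rational in $\zeta$, so it contains a nonzero polynomial. It is invariant under $z$, $\Phi_j$ and $\Phi_j'$. By the Beurling--Lax theorem, $\mathcal U=\Xi H^2(\mathcal C)$ with $\Xi$ inner and $0<\dim\mathcal C\le n$.

Thus $\Phi_j\Xi=\Xi\psi_j$ and $\Phi_j'\Xi=\Xi\psi_j'$ with $\psi_j,\psi_j'$ contractive and analytic. On $\bT$ we have $\psi_j'=\Xi^*\Phi_j'\Xi=\zeta\psi_j^*$. So $\psi_j,\psi_j'$ are linear, and they are the pencils $\Psi_j,\Psi_j'$ of a family $\bF_0$ on $\mathcal C$. The relation polynomials of $\bF_0$ vanish, because those of $\bG$ vanish on $\cM(\zeta)^\perp$.

Let $(\bF,\bG,\Theta)$ be the data of $\uT^\bG$. By Lemma \ref{L:univ}, $\Theta$ and $\Xi$ have orthogonal ranges a.e. For $0\le c\le1$, the function
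\[
\Theta^c=[\,\Theta\ \ \ cz^N\Xi\,]
\]
is therefore purely contractive. We have $\cN(\Theta^c)=\cN(\Theta)$ and $\cN(\widetilde{\Theta^c})\supset\cN(\widetilde\Theta)\oplus0$. So $(\bF\oplus\bF_0,\bG,\Theta^c)$ satisfies (A1)--(A3). The tuples given by Theorem \ref{T:range} are inequivalent for different $c$, since
\[
\operatorname{tr}(\Theta^{c*}\Theta^c)=\operatorname{tr}(\Theta^*\Theta)+c^2\dim\mathcal C\quad\text{on }\bT .\qedhere
\]
\end{proof}

\begin{example}\label{E:rect}
Take an orthonormal basis $e_{ab}$, $0\le a<p$, $0\le b<q$. Put $T_1e_{ab}=e_{a+1,b}$ and $T_2e_{ab}=e_{a,b+1}$, where vectors outside the rectangle are zero, and let $T_j=I$ for $j>2$. Then $T$ is nilpotent, and $D_{T^*}$ is a coordinate projection of rank $n=p+q-1$. Both coefficients of $\Phi_1$ raise $a-b$ by one. So $\Phi_1(\zeta)$ is nilpotent and $\bG$ is rigid. Choosing $|p-q|\le1$ gives $pq=\lfloor(n+1)^2/4\rfloor$.

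Now let $p=q=3$. For $s,t\in\{0,1\}$, let $\uT^{st}$ be the compression obtained by deleting $e_{00}$ if $s=1$ and deleting $e_{22}$ if $t=1$. These tuples have rigid $\bG$ for the same reason. Their products are partial isometries, so $\Theta_0=0$. Since $\uT^{s0}$ is a tight lift of $\uT^{s1}$, the family $\bG$ depends only on $s$. Passing to adjoints, $\bF$ depends only on $t$. Hence $\uT^{00}\oplus\uT^{11}$ and $\uT^{01}\oplus\uT^{10}$ have coinciding $(\bF,\bG,\Theta_0)$. But $T^2\neq0$ for the first tuple, and $T^2=0$ for the second.
\end{example}

Finally we evaluate the criterion of Theorem \ref{T:G} for finite defect.

\begin{corollary}\label{C:finite}
A pure tuple with $\operatorname{rank}D_{T^*}=n<\infty$ is determined by $\bG$ if and only if the following hold.
\begin{enumerate}
\item $\dim\cH<\infty$.
\item Every joint eigenvector of $\uT$ lies in $\Ran D_{T^*}$.
\item If $\lambda\in\overline\bD^d\setminus\bT^d$ and $D_{(j)}(I-\lambda_jT_j)h=0$ for all $j$, then $D_Th=0$.
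\end{enumerate}
In that case $\dim\cH\le\lfloor(n+1)^2/4\rfloor$.
\end{corollary}
\begin{proof}
Suppose that $\uT$ is determined by $\bG$, so that we may take $\uT=\uT^\bG$. Assume $r<n$ in \eqref{smith}, and let $\chi$ be the characteristic polynomial of $T_0$. The joint invariant subspaces $\overline{T^k\chi(T)\cH}$ are nonzero and decrease to $\{0\}$. Since $\Ran D_{T^*}$ is finite-dimensional, one of them meets it only in $0$, contrary to (D2). So $\bG$ is rigid. Theorem \ref{T:dich}(2) gives (1) and the bound.

From now on assume (1). Then (2) is equivalent to (D2). A pair $(\lambda,h)$ violating (3) gives the backward orbit $y(m)=\lambda^mD_Th$, which violates (D1).

Conversely, suppose that (D1) fails. By Proposition \ref{P:orbit} and Lemma \ref{L:univ}, the space $\cE=\cH(\bG)\ominus\cO\cH$ is nonzero. Let $Z_j=(T_j^\bG|_\cE)^*$ and $Z=Z_1\cdots Z_d$. If $r=n$, then $\cE$ is finite-dimensional. If $r<n$, then $T^\bG$ is Fredholm of negative index by \eqref{smith}. So is its restriction to $\cE$, which has finite codimension, and therefore $0<\dim\ker Z<\infty$.

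In either case the $Z_j$ have a joint eigenvector $e$, with eigenvalue $\lambda\in\overline\bD^d$. The orbit \eqref{ye} is $\lambda^m\Gamma e$, and it has finite nonzero energy. Hence $\lambda\notin\bT^d$ and $\Gamma e=D_Th\ne0$ for some $h$. By \eqref{orbit}, the pair $(\lambda,h)$ violates (3).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ando} T. And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) 24 (1963), 88--90.
\bibitem{BS} J. A. Ball and H. Sau, \emph{Functional models for commuting Hilbert-space contractions}, arXiv:2207.03236.
\bibitem{BStetra} J. A. Ball and H. Sau, \emph{Dilation theory and functional models for tetrablock contractions}, arXiv:2207.03229.
\bibitem{BSpairs} J. A. Ball and H. Sau, \emph{Dilation and model theory for pairs of commuting contractions}, arXiv:2308.07589.
\bibitem{BCL} C. A. Berger, L. A. Coburn and A. Lebow, \emph{Representation and index theory for $C^*$-algebras generated by commuting isometries}, J. Funct. Anal. 27 (1978), 51--99.
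\bibitem{Bh} T. Bhattacharyya, \emph{The tetrablock as a spectral set}, Indiana Univ. Math. J. 63 (2014), 1601--1629.
\bibitem{BLS} T. Bhattacharyya, S. Lata and H. Sau, \emph{Admissible fundamental operators}, arXiv:1404.5819.
\bibitem{BP} T. Bhattacharyya and S. Pal, \emph{A functional model for pure $\Gamma$-contractions}, arXiv:1202.3841.
\bibitem{BPS} T. Bhattacharyya, S. Pal and S. Shyam Roy, \emph{Dilations of $\Gamma$-contractions by solving operator equations}, Adv. Math. 230 (2012), 577--606.
\bibitem{Bisai} B. Bisai, \emph{Admissible fundamental operators associated with two domains related to $\mu$-synthesis}, arXiv:2208.06170.
\bibitem{BisaiPal} B. Bisai and S. Pal, \emph{A Nagy--Foias program for a c.n.u.\ $\Gamma_n$-contraction}, arXiv:2110.03436.
\bibitem{DSS} B. K. Das, J. Sarkar and S. Sarkar, \emph{Factorizations of contractions}, Adv. Math. 322 (2017), 186--200.
\bibitem{MPP} S. Mandal, A. Pal and B. Paul, \emph{Functional models for $\Gamma_n$-contractions}, arXiv:2512.24353.
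\bibitem{Parrott} S. Parrott, \emph{Unitary dilations for commuting contractions}, Pacific J. Math. 34 (1970), 481--490.
\bibitem{Sau} H. Sau, \emph{A note on tetrablock contractions}, arXiv:1312.0322.
\bibitem{NF67} B. Sz.-Nagy and C. Foias, \emph{Forme triangulaire d'une contraction et factorisation de la fonction caract\'eristique}, Acta Sci. Math. (Szeged) 28 (1967), 201--212.
\bibitem{NF} B. Sz.-Nagy, C. Foias, H. Bercovici and L. K\'erchy, \emph{Harmonic Analysis of Operators on Hilbert Space}, second edition, Springer, New York, 2010.
\bibitem{Vin} V. Vinnikov, \emph{Commuting operators and function theory on a Riemann surface}, in: Holomorphic Spaces, MSRI Publications 33, Cambridge University Press, 1998.
\end{thebibliography}
\end{document}
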